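\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newcommand{\ZZ}{\mathbf Z}
\newcommand{\CZ}{\mathbf C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\cD}{\mathcal D}
\newcommand{\cC}{\mathcal C}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\pf}{\noindent{\it Proof.} }
\newcommand{\epf}{\hfill$\Box$\par\medskip}

\begin{document}

\begin{center}
{\LARGE\bf The Q-operator for Root-of-Unity Symmetry\\[2mm] in the $sl_n$ Vertex Model}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We construct an explicit $Q$-operator for the trigonometric $sl_n$ vertex model when $\omega=q^2$ is a primitive $N$th root of unity. Its matrix entries are monomials on the curve $(-z)^N+(-\sigma)^n=0$. We prove commutativity, a $TQ$-relation of order $n$, and relations expressing products of $n$ $Q$-operators through fusion matrices. In particular, the product of $Q$ over the $n$ sheets of the curve is the transfer matrix of the Steinberg module, up to an explicit factor. The results hold for all $n,N\ge2$, all lengths, inhomogeneities and weight sectors, and all diagonal twists by $N$th roots of unity. Roan's six-vertex theorem is the case of $n=2$, even length, odd $N$ and $S^z\equiv0\pmod N$.
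\end{abstract}

\section{Introduction}

Our purpose is to build a $Q$-operator for the $sl_n$ vertex model at roots of unity, and to prove for it the product relations known in the six-vertex case $n=2$. Baxter introduced $Q$-operators to solve the eight-vertex model \cite{B72}, and found a closed formula for the six-vertex one in the sector $S^z=0$ \cite{B73} (see also \cite{RW}). At a root of unity the six-vertex model has an $sl_2$-loop-algebra symmetry \cite{DFM}, and the $TQ$-relation no longer determines $Q$. Guided by a conjecture of Fabricius and McCoy \cite{FM}, Roan \cite{R06} imposed further relations, all equivalent to
\begin{equation}\label{roan}
N\,Q(s)\,Q(-s)=T^{(N)},
\end{equation}
where $T^{(N)}$ is the fusion matrix with $N$-dimensional auxiliary space. He proved that Baxter's formula satisfies them when the length $L$ is even, $q$ has odd order $N$, and $S^z\equiv0\pmod N$.

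Much more is known for $n=2$. Korff \cite{K} obtained a relation of this kind for a pair of auxiliary matrices, at all roots of unity and all lengths. Miao, Lamers and Pasquier \cite{MLP} derived truncated fusion and Wronskian relations. Weston \cite{W} factorized the cyclic transfer matrix into two $Q$-operators for odd $N$. Vernier, Miao and Yamazaki \cite{VMY} found a duality operator whose square involves $T^{(N)}$. The last two papers name higher rank as a direction still to be treated. In higher rank, transfer matrices of Verma modules are known to factorize into $n$ $Q$-operators \cite{BHK,DM,Ra}. Those constructions use infinite-dimensional auxiliary spaces and a generic twist to regularize the trace, whereas the twists relevant here are resonant.

We extend Roan's theorem to every rank, with no condition on $L$, $N$ or the weight sector. The higher-rank form of \eqref{roan} is
\[
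N^{n(n-1)/2}\,(-z)^{|c|}\,Q(z,\sigma)\,Q(z,\zeta\sigma)\cdots Q(z,\zeta^{n-1}\sigma)=T_{\rm St}(z).
\]
Here $\zeta=e^{2\pi{\rm i}/n}$, the integer $|c|$ depends on the sector, and $T_{\rm St}$ has the Steinberg module, of dimension $N^{n(n-1)/2}$, as auxiliary space. The full statement is Theorem~\ref{main}. Its principal novelty is the case $n\ge3$. As a by-product we obtain an $sl_n$ version of Baxter's closed formula for arbitrary $q$.

The bidiagonal $L$-operator that we use, and the intertwiner of two of them, come from the $sl_n$ chiral Potts model \cite{BKMS,DJMM,T}. Tarasov \cite{T} also extracted generic cyclic modules from tensor products of such $L$-operators. His genericity condition excludes the case needed here, in which the averaged $L$-operator is scalar. We reach that case by a deformation that keeps the average triangular.

Section~\ref{s2} recalls the model and the standard facts we rely on. Section~\ref{s3} formulates the functional relations and reduces the product relations to a single factorization. In Section~\ref{s4} we construct $Q$, display it in examples, and give the general proof. Section~\ref{s5} contains closing remarks.

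\medskip\noindent{\bf Notations.} Throughout, $n,N\ge2$, $\omega$ is a primitive $N$th root of unity, $r=n(n-1)/2$ and $\rho=(n-1,\dots,1,0)$. The standard basis of $\ZZ^n$ is $\epsilon_1,\dots,\epsilon_n$, and $|\nu|=\sum_i\nu_i$. Colours $1,\dots,n$ are read modulo $n$, except in inequalities. The symbol $[i>k]$ is $1$ if $i>k$ and $0$ otherwise.

\section{The $sl_n$ Vertex Model at Roots of Unity}\label{s2}

Choose $N$th roots of unity $p_{ik}$ with $p_{ik}p_{ki}=\omega$ for $i\ne k$, and put $p_{ii}=\omega$. The $R$-matrix is
\[
R(u)=(1-u)\sum_{i,k}p_{ik}E_{ii}\otimes E_{kk}+(1-\omega)\sum_{i,k}u^{[i>k]}E_{ik}\otimes E_{ki}.
\]
The \emph{symmetric model} has $p_{ik}=q$ for $i\neq k$, which is allowed when $q^N=1$. For every $N$ one may take $p_{ik}=1$ for $i<k$.

An \emph{$L$-operator of width $k$} on a finite-dimensional space $M$ is a solution $\cL(u)=\sum E_{ij}\otimes t_{ij}(u)$ of
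\begin{equation}\label{RLL}
R_{12}(u/v)\cL_1(u)\cL_2(v)=\cL_2(v)\cL_1(u)R_{12}(u/v)
\end{equation}
of the form $t_{ij}(u)=\sum_{m\ge0}t_{i,j+mn}u^m$. We require that $t_{ab}=0$ unless $0\le b-a\le k$, and that $t_{aa}$ and $t_{a,a+k}$ be invertible. The coefficients are extended to $a,b\in\ZZ$ by $t_{a+n,b+n}=t_{ab}$. The tensor product $M\otimes M'$ has coefficients $\sum_e t_{ae}\otimes t'_{eb}$, so widths add.

The $L$-operators of width $n$ are the finite-dimensional modules over an algebra $U$, a central extension of multiparameter $U_q(gl_n)$. For $1\le i<j\le n$ we call $t_{ij}$ \emph{lowering} and $t_{j,i+n}$ \emph{raising} generators. The \emph{Cartan} generators $t_{ii},t_{i,i+n}$ commute with each other. A \emph{singular vector} is a common eigenvector of the Cartan generators that is killed by the raising ones. A $U$-module is \emph{graded at $z\ne0$} if $M=\bigoplus_{\nu\in\ZZ^n}M_\nu$, $t_{ij}(u)M_\nu\subset M_{\nu-\epsilon_i+\epsilon_j}$, and
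\[
t_{ii}(u)|_{M_\nu}=(1-\omega^{\nu_i}zu)\prod_{k\ne i}p_{ik}^{\nu_k}.
\]
Its character is $\ch M=\sum_\nu\dim M_\nu\,h^\nu$, a Laurent polynomial in $h_1,\dots,h_n$. The basic example is $R(zu)$ on $\CZ^n$.

Let $\Lambda=\bigoplus\Lambda^k$ be the algebra generated by the basis $e_1,\dots,e_n$ of $\CZ^n$, with $e_i^2=0$ and $e_ke_i=-p_{ki}e_ie_k$ for $i<k$. These relations span $\ker R(\omega^{-1})$. We use four standard facts.

\begin{itemize}
\item[(F1)] The product $\cL_1(u)\cL_2(\omega u)\cdots\cL_k(\omega^{k-1}u)$ acts on $\Lambda^k\otimes M$. For $k=n$ this defines the quantum determinant $\cD(u)$. It is multiplicative on tensor products, and $\cD(0)^{-1}\cD(u)$ is central. On a singular vector with eigenvalues $t_{ii}(u)=\kappa_i(1-\eta_iu)$, this central element equals $\prod_i(1-\omega^{n-i}\eta_iu)$.
\item[(F2)] The $N$th powers of the generators of $U$ are central. For a tensor product of total width at most $n$, the infinite matrix $(t_{ab}^N)$ is the product of the corresponding matrices of the factors.
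\item[(F3)] The ordered monomials in the lowering, Cartan and raising generators form a basis of $U$. Those without lowering generators span a subalgebra.
\item[(F4)] The product $R_{0k}(\omega^{1-k}zu)\cdots R_{01}(zu)$ induces on $\Lambda^k$ the scalar $\prod_{b=1}^{k-1}(1-\omega^{-b}zu)$ times a module $\Lambda^k(z)$ graded at $z$. We let $\Lambda^0(z)$ be the scalar $L$-operator $1-zu$. Every Weyl character of $gl_n$ is the character of a module graded at $z$.
\end{itemize}
Facts (F1) and (F2) are found in \cite{T}, with the colours in reverse order; (F2) is the averaging rule for $\prod_kt_{ij}(\omega^ku)$. For (F3) see \cite{GM}, and for (F4) see \cite{KRS,J}. These two pass from $p_{ik}=q$ to general $p_{ik}$ by the twist of \cite{Re}, which only rescales monomials.

Given $z_1,\dots,z_n\ne0$ and numbers $g_{ij}$ $(i<j)$, the \emph{baby Verma module} $Z(z_1,\dots,z_n;g)$ is generated by a singular vector with $t_{ii}(u)=1-\omega^{i-n}z_iu$, subject to $t_{ij}^N=g_{ij}$ for $i<j$. By (F2) and (F3) it has dimension $N^r$. In the monomial basis its matrices are polynomial in the $z_i^{\pm1}$ and $g_{ij}$.

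For $a\in\ZZ^n$, let $Z_a$ be the analogous module that is graded at $z$, has highest weight $a-\rho$, and has $g=0$. It differs from $Z(\omega^{a_1}z,\dots,\omega^{a_n}z;0)$ by a one-dimensional factor $\CZ_\kappa$. Here $\CZ_\kappa$ is the $L$-operator of width $0$ with $t_{ii}=\kappa_i$ and $\kappa_i^N=1$. With $\Delta(h)=\prod_{i<j}(h_i-h_j)$ we have
\begin{equation}\label{chZ}
\ch Z_a=h^{a-N\rho}\,\Delta(h^N)/\Delta(h).
\end{equation}

\section{Functional Relations of the Root-of-unity $sl_n$ Model}\label{s3}

\subsection{Sectors and fusion matrices}

Fix $L\ge1$, inhomogeneities $w_1,\dots,w_L\ne0$, and $d,c\in\ZZ^n$. For $j\in\ZZ_n$, let $H_j\subset(\CZ^n)^{\otimes L}$ be spanned by the states $|\alpha_1,\dots,\alpha_L\rangle$ in which each colour $i$ occurs $d_i+c_{i-j}$ times modulo $N$. For an $L$-operator $M$ of width $k$ define
\begin{gather*}
G_j=\prod_{i=1}^nt_{i+j,\,i+j+k}^{\,c_i}\ \prod_{i=1}^nt_{ii}^{\,d_i},\\
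\langle\alpha|\cT_j(M)|\beta\rangle={\rm tr}_M\big(G_j^{-1}\,t_{\alpha_1\beta_1}(w_1)\cdots t_{\alpha_L\beta_L}(w_L)\big),
\end{gather*}
with factors ordered by increasing $i$. The matrix $\cT_j(M)$ depends only on the isomorphism class of $M$, and it is additive in exact sequences. Since $G_j(M\otimes M')=G_j(M)\otimes G_{j+k}(M')$, we have
\begin{equation}\label{mult}
\cT_j(M\otimes M')=\cT_j(M)\,\cT_{j+k}(M').
\end{equation}
Moreover $\cT_j(\CZ_\kappa)$ is the identity on $H_j$.

If $M$ is graded at $z$, then $G_0^{-1}$ acts on $M_\nu$ as $(-z)^{-|c|}x^\nu$, where
\begin{equation}\label{twist}
x_k=\omega^{-c_k}\prod_{i\ne k}p_{ik}^{-d_i-c_i}.
\end{equation}
So $(-z)^{|c|}\cT_0(M)$ is the usual transfer matrix with diagonal twist $x$. \emph{Every weight sector, with every twist $x$ such that $x_k^N=1$, arises as $H_0$ for some $d,c$.} On $H_j$ the same holds with $c_i$ replaced by $c_{i-j}$. We work on the direct sum
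\[
H=H_0\oplus\dots\oplus H_{n-1}.
\]
When $c=0$ the summands are all alike, and $H_0$ alone suffices.

\medskip\noindent{\bf Remark.} A diagonal change of basis \cite{Re} turns the model, on the space with colour multiplicities $m_k$, into the one with $p_{ik}=q$ and twist $q^{m_k-L-2c_k}$. The periodic chain with $p_{ik}=q$ is therefore covered in every weight space if $q$ has odd order. If $q$ has even order, it is covered whenever the $m_k$ have equal parity. For $n=2$ this means all sectors of all chains of even length.\medskip

By (F3), simple graded modules are determined by their highest weights, so their characters are linearly independent. Hence the operator $\bigoplus_j(-z)^{|c|}\cT_j(M)$ on $H$ depends only on $\ch M$, and does so linearly. We denote it by $T[\ch M](z)$. Shifting the grading by an element of $N\ZZ^n$ changes nothing, so
\begin{equation}\label{per}
T[h^{Nb}\chi]=T[\chi]\qquad(b\in\ZZ^n).
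\end{equation}
The \emph{fusion matrices} are
\[
T_a=T[\chi_a],\qquad\chi_a=\det(h_i^{a_j})/\Delta(h)\qquad(a\in\ZZ^n).
\]
We write $T_{\rm St}=T_{N\rho}$ for the Steinberg one, and $T_k=T[\ch\Lambda^k]$ for $0\le k\le n$. Thus $T_1$ is the transfer matrix of the model, and $T_0(z)=\prod_l(1-zw_l)$.

\subsection{The $TQ$-relation and the product relations}

The $Q$-operator will be defined at the points $z\ne0$ of the curve
\[
\cC:\quad(-z)^N+(-\sigma)^n=0 .
\]
Let $\mathsf S_j$ be the shift $a\mapsto a+N\epsilon_j$, acting on functions of $a$. The relations to be established are
\begin{gather}
[Q(z,\sigma),Q(z',\sigma')]=0,\qquad[Q(z,\sigma),T_k(z')]=0,\label{com}\\
\sum_{k=0}^n(-1)^k\,T_k(z)\,Q(\omega^{n-k}z,\sigma)=0,\label{TQ}\\
N^r(-z)^{|c|}\prod_{j=1}^nQ(\omega^{a_j}z,\zeta^j\sigma)=\prod_{j=2}^n(1-\mathsf S_j)^{j-1}\,T_a(z)\qquad(a\in\ZZ^n),\label{QQ}\\
N^r(-z)^{|c|}\prod_{j=1}^nQ(z,\zeta^j\sigma)=T_{\rm St}(z).\label{St}
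\end{gather}
The last two reduce to one factorization property.

\begin{prop}\label{red}
Let $Q$ be a commuting family. Suppose that, for all $a\in\ZZ^n$ and every ordering $\sigma_1,\dots,\sigma_n$ of the points of $\cC$ above $z$,
\begin{equation}\label{fac}
T[\ch Z_a](z)=N^r(-z)^{|c|}\,Q(\omega^{a_1}z,\sigma_1)\cdots Q(\omega^{a_n}z,\sigma_n).
\end{equation}
Then \eqref{QQ} and \eqref{St} hold.
\end{prop}

\pf By \eqref{chZ} we have $\ch Z_{N\rho}=\chi_{N\rho}$, which gives \eqref{St}.

The hypotheses make $T[\ch Z_a]$ symmetric in $a$. The shift $\mathsf S_j$ multiplies the term $\pm\prod_ih_{\pi(i)}^{a_i}$ of $\det(h_i^{a_j})$ by $h_{\pi(j)}^N$. Therefore
\[
\Delta(\mathsf S)\chi_a=h^{N\rho}\sum_{\pi\in S_n}\ch Z_{\pi a},
\qquad\text{and so}\qquad\Delta(\mathsf S)T_a=n!\,T[\ch Z_a].
\]
For a symmetric polynomial $f$ we have $f(\mathsf S)\chi_a=f(h^N)\chi_a$, so \eqref{per} gives $f(\mathsf S)T_a=f(1,\dots,1)T_a$. Thus $T_a$ is annihilated by the ideal generated by the symmetric polynomials in $Y_j=1-\mathsf S_j$ without constant term. Modulo this ideal, $S_n$ acts in degree $r$ by the sign character. Hence
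\[
\Delta(\mathsf S)=\prod_{i<j}(Y_j-Y_i)\equiv n!\,Y_2Y_3^2\cdots Y_n^{n-1},
\]
and \eqref{QQ} follows.\epf

\section{The Q-operator for the $sl_n$ Model at Roots of Unity}\label{s4}

\subsection{Construction of the $Q$-operator}

Consider invertible elements $K_i,V_i$ $(i\in\ZZ_n)$ with
\begin{equation}\label{KV}
K_iK_k=K_kK_i,\quad p_{ik}V_iK_k=p_{i+1,k}K_kV_i,\quad p_{ik}V_iV_k=p_{i+1,k+1}V_kV_i .
\end{equation}
Then $t_{ii}=K_i$, $t_{i,i+1}=V_i$ is a solution of \eqref{RLL} of width one (compare \cite{T}). Indeed, with $\gamma_{ik}=(1-\omega)v(u/v)^{[i>k]}$, equation \eqref{RLL} reads
\begin{multline*}
p_{ik}(v-u)t_{ij}(u)t_{kl}(v)+\gamma_{ik}t_{kj}(u)t_{il}(v)\\
=p_{jl}(v-u)t_{kl}(v)t_{ij}(u)+\gamma_{lj}t_{kj}(v)t_{il}(u).
\end{multline*}
For $i\ne k$ and $j\ne l$ the two $\gamma$-terms cancel, leaving \eqref{KV} for generators in different rows and columns. The cases $i=k$ and $j=l$ give the remaining relations.

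The products $K=K_1\cdots K_n$ and $V=V_1\cdots V_n$ have the same commutation factor with each generator. So the element
\begin{equation}\label{zhat}
\hat z=(-1)^np_{12}\cdots p_{1n}\,K^{-1}V=(-1)^n\omega^{n-1}K_1^{-1}V_1\cdots K_n^{-1}V_n
\end{equation}
is central. The quantum determinant has two terms, and equals $K(1-\hat zu)$. Reordering gives $V^N=\theta^{N(N-1)/2}\prod_iV_i^N$, where $\theta^{\pm1}=\prod_{j>1}p_{j1}/p_{1j}$. This $\theta$ is $\omega^{n-1}$ times the square of an $N$th root of unity. Consequently
\[
(-\hat z)^N=-\prod_i(-K_i^{-N}V_i^N).
\]

For nonzero $z$ and $\tau_1,\dots,\tau_n$ with $(-z)^N+\prod_i(-\tau_i)=0$, impose the relations $K_i^N=1$, $V_i^N=\tau_i$ and $\hat z=z$. The quotient is a twisted group algebra of $\ZZ_N^{2n}/\ZZ_N(-1,\dots,-1,1,\dots,1)$. Let $W(z;\tau)$ be its regular representation, and put
\[
Q_j(z;\tau)=N^{1-2n}\,\cT_j(W(z;\tau)).
\]
A monomial in the generators is either a scalar or has trace zero. It follows that $\langle\alpha|Q_j|\beta\rangle$ vanishes unless
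\begin{equation}\label{supp}
|\alpha\rangle\in H_j,\quad|\beta\rangle\in H_{j+1},\quad\beta_l\in\{\alpha_l,\alpha_l+1\}\ \text{ for all }l.
\end{equation}
When \eqref{supp} holds, the product $G_j^{-1}t_{\alpha_1\beta_1}(w_1)\cdots t_{\alpha_L\beta_L}(w_L)$ is itself a scalar, and it is the matrix entry. So every entry is a Laurent monomial in $z$ and the $\tau_i$.

For $(z,\sigma)\in\cC$ take all $\tau_i=\sigma$, and write $W(z,\sigma)$ for the resulting module. We define $Q(z,\sigma)$ as the operator on $H$ with blocks $Q_j:H_{j+1}\to H_j$. If $c=0$, the blocks all equal one operator on $H_0$. It is polynomial in $z,\sigma$ and is the identity at $z=\sigma=0$.

\begin{thm}\label{main}
For all $n,N\ge2$, $L\ge1$, $w_1,\dots,w_L\neq0$ and $d,c\in\ZZ^n$, the operator $Q(z,\sigma)$ satisfies \eqref{com}, \eqref{TQ}, \eqref{QQ} and \eqref{St}.
\end{thm}

\subsection{Explicit form of the $Q$-operator and examples}

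Take the symmetric model with $N$ odd and $w_l=1$, and put $z=(-1)^nq^{n-1}s^n$, $\sigma=s^N$. The $V_i$ now commute, and $K_kV_i=q^{\delta_{ki}-\delta_{k,i+1}}V_iK_k$. Moving all the $K_k$ to the right gives $Q_j=s^{-|c|}\,\Pi_j\mathsf Q(s)\Pi_{j+1}$, where $\Pi_j$ projects onto $H_j$ and
\begin{equation}\label{kernel}
\begin{gathered}
\langle\alpha|\mathsf Q(s)|\beta\rangle=s^{\#\{l:\,\alpha_l\ne\beta_l\}}\,q^{e(\alpha,\beta)},\\
e(\alpha,\beta)=\sum_{l<m}\delta_{\alpha_l\beta_l}\,(\delta_{\alpha_l\alpha_m}-\delta_{\alpha_l\beta_m}).
\end{gathered}
\end{equation}
This holds if $\beta_l\in\{\alpha_l,\alpha_l+1\}$ for all $l$; the other entries are zero. One matrix therefore serves all sectors. If $\gcd(n,N)=1$, relation \eqref{St} on $H_0$ becomes
\[
T_{\rm St}(z)=N^rq^{(n-1)|c|}\;\Pi_0\mathsf Q(s)\Pi_1\mathsf Q(\zeta s)\cdots\Pi_{n-1}\mathsf Q(\zeta^{n-1}s)\Pi_0 .
\]

\noindent{\bf The six-vertex case.} Let $n=2$, $L$ even, $c=0$ and $d=(L/2,L/2)$. Then $H_0$ is the sector $S^z\equiv0\pmod N$. With the colours written as $\pm1$,
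\[
e(\alpha,\beta)\equiv\tfrac14\sum_{l<m}(\beta_l\alpha_m-\alpha_l\beta_m)\pmod N .
\]
Hence $\mathsf Q(s)$ is the transpose of the $Q$-operator of \cite{R06}, and $T_{(j,0)}(z)$ is the transpose of its $T^{(j)}(\omega z)$. For $a=(j,0)$ the right side of \eqref{QQ} is $T_{(j,0)}+T_{(N,j)}$. This is Roan's $j$th $QQ$-relation.

\medskip\noindent{\bf Three colours.} Let $n=L=3$, $N>3$, $c=0$ and $d=(1,1,1)$. Then $Q=1-\omega^{-1}zC$, where $C$ permutes the colours cyclically. Relation \eqref{St} says that $T_{\rm St}=N^3(1-\omega^{-1}zC)^3$. We check the diagonal entries directly. They equal $\sum_\nu\prod_i(1-\omega^{\nu_i}z)$, summed over the weights of the Steinberg module. Its character vanishes at $(\omega,1,1)$ and $(\omega,\omega,1)$, so the sum is $N^3(1-\omega^{-3}z^3)$, as required.

\medskip\noindent{\bf Even $N$.} Let $n=N=L=2$, $p_{12}=1$, $p_{21}=-1$, $w_l=1$, $c=0$ and $d=(1,1)$. In the basis $|12\rangle,|21\rangle$ the definitions give
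\[
Q=\begin{pmatrix}1&z\\-z&1\end{pmatrix},\qquad
T_{\rm St}=T_1=\begin{pmatrix}2-2z^2&4z\\-4z&2-2z^2\end{pmatrix}=2Q^2 .
\]

\subsection{Proof of the functional relations in general}

We prove \eqref{com}, \eqref{TQ} and \eqref{fac} in turn.

\begin{lem}\label{lcom}
The relations \eqref{com} hold.
\end{lem}

\pf Let $\cL$ be the $L$-operator of $W=W(z,\sigma)$, and put $v=1/z'$. With its second space read as auxiliary, \eqref{RLL} says that $\cL(v)$ intertwines $W\otimes\Lambda^1(z')$ with $\Lambda^1(z')\otimes W$. By (F1) and (F4), $\cL_1(v)\cdots\cL_k(\omega^{k-1}v)$ does the same for $\Lambda^k(z')$. It is invertible for generic $v$, because $\cL(0)$ is. Now \eqref{mult} gives $[Q,T_k]=0$.

For the first relation, fix a module $W(z_0,1)$ with generators $K_i,V_i$. Then $W(z,\sigma)$ arises by the rescaling $V_i\to s_iV_i$, with $s_i^N=\sigma$ and $z=z_0\prod s_i$. Likewise $W(z',\sigma')$ arises from numbers $s_i'$. Put $A_i=K_i\otimes V_i$ and $B_i=V_i\otimes K_{i+1}$. The tensor product has coefficients
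\[
t_{ii}=K_i\otimes K_i,\quad t_{i,i+1}=s_iB_i+s_i'A_i,\quad t_{i,i+2}=s_is'_{i+1}V_i\otimes V_{i+1}.
\]
The substitution $(s_i,s_i')\mapsto(s'_{i+1},s_{i-1})$ produces $W(z',\sigma')\otimes W(z,\sigma)$, and it changes only $t_{i,i+1}$. We construct an intertwiner, which is a form of the $sl_n$ chiral Potts weight.

With $\theta_{ik}=p_{i+1,k+1}/p_{ik}$, the relations \eqref{KV} give
\[
A_iA_k=\theta_{ik}A_kA_i,\quad B_iB_k=\theta_{ik}B_kB_i,\quad A_iB_k=\theta_{ik}\,\omega^{\delta_{ik}-\delta_{i,k+1}}B_kA_i .
\]
They also show that $A_i^{-1}B_i$ commutes with every $t_{kk}$ and $t_{k,k+2}$. For $\nu\in\ZZ_N^n$ put $X_\nu=(A_1^{\nu_1}\cdots A_n^{\nu_n})^{-1}B_1^{\nu_1}\cdots B_n^{\nu_n}$. Then
\begin{equation}\label{X}
\begin{gathered}
A_iX_{\nu+\epsilon_i}=X_\nu B_i,\\
X_\nu A_i=\omega^{\nu_{i-1}-\nu_i}A_iX_\nu,\qquad B_iX_\nu=\omega^{\nu_i-\nu_{i+1}}X_\nu B_i .
\end{gathered}
\end{equation}
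Assume $\sigma\ne\sigma'$. Define $f_i$ on $\ZZ$ by $f_i(0)=1$ and $f_i(k+1)=(s_i-\omega^ks'_{i+1})f_i(k)$. Since $f_i(k+N)=(\sigma-\sigma')f_i(k)$, the function $\Phi(\nu)=\prod_if_i(\nu_i-\nu_{i+1})$ is well defined on $\ZZ_N^n$. Let $S=\sum_\nu\Phi(\nu)X_\nu$. By \eqref{X},
\[
S(s_iB_i+s_i'A_i)-(s'_{i+1}B_i+s_{i-1}A_i)S=\sum_\nu\lambda_\nu X_\nu B_i,
\]
where
\[
\lambda_\nu=\Phi(\nu)(s_i-\omega^{\nu_i-\nu_{i+1}}s'_{i+1})-\Phi(\nu+\epsilon_i)(s_{i-1}-\omega^{\nu_{i-1}-\nu_i-1}s'_i)=0 .
\]
So $S$ is an intertwiner.

To see that $S$ is generically invertible, replace $s'_i$ by $\varepsilon s_i'$. At $\varepsilon=0$, $\Phi$ is a character of $\ZZ_N^n$ that is trivial on $(1,\dots,1)$. From \eqref{X} we get
\[
X_\mu^{-1}X_{\mu+\nu}=\omega^{-\sum_i\mu_i(\nu_i-\nu_{i+1})}X_\nu .
\]
Also $X_{(1,\dots,1)}=K^{-1}V\otimes V^{-1}K=1$. Hence $\sum_\mu\Phi(\mu)^{-1}X_\mu^{-1}S=N^{n+1}$ at $\varepsilon=0$. The two tensor products are therefore isomorphic for all but finitely many $\varepsilon$. By \eqref{mult} the two $Q$-operators commute for those $\varepsilon$. Their commutator is a Laurent polynomial in $\varepsilon$, so it vanishes identically.\epf

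\begin{lem}\label{lTQ}
The relation \eqref{TQ} holds.
\end{lem}

\pf On $W(y,\sigma)$ put $\xi_1=1$ and $\xi_{i+1}=-V_i^{-1}K_i\xi_i$ for $i<n$. By \eqref{zhat}, $z'K_n\xi_n+V_n\xi_1=0$ for $z'=\omega^{1-n}y$. These relations give
\begin{equation}\label{null}
\sum_{k}(z'u)^{[k>j]}\,t_{ik}(u)\,\xi_k=\delta_{ij}(1-z'u)K_i\xi_i .
\end{equation}
Let $\bar p_{ik}=p_{ik}$ for $i\ne k$, and $\bar p_{ii}=1$. Put $\tilde K_i=\bar p_{i1}K_i$ and $\tilde V_i=p_{i+1,1}V_i$. These generators define the module $W(\omega y,\sigma)$ on the same space. By \eqref{KV},
\begin{equation}\label{tilde}
\bar p_{ik}K_i\xi_k=\xi_k\tilde K_i,\qquad p_{i+1,k}V_i\xi_k=\xi_k\tilde V_i .
\end{equation}
Let $\iota(f)=\sum_k\xi_kf\otimes e_k$. By \eqref{null} and \eqref{tilde}, the $(i,j)$ entry of the $L$-operator of $W(y,\sigma)\otimes\Lambda^1(z')$ sends $\iota(f)$ to
\[
(1-z'u)\sum_k\big(p_{jk}t_{ij}(u)+(1-\omega)\delta_{ij}\delta_{jk}K_i\big)\xi_kf\otimes e_k=(1-z'u)\,\iota(\tilde t_{ij}(u)f).
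\]
Take $y=\omega^{n-k-1}z$, so that $z'=\omega^{-k}z$, and compose $\iota\otimes1$ with the fusion map of (F4). The factor $1-z'u$ occurs on both sides and cancels. We obtain homomorphisms
\begin{gather*}
\partial:W(\omega^{n-k}z,\sigma)\otimes\Lambda^k(z)\longrightarrow W(\omega^{n-k-1}z,\sigma)\otimes\Lambda^{k+1}(z),\\
\partial(f\otimes\lambda)=\sum_i\xi_if\otimes\lambda e_i .
\end{gather*}

Let $\tilde\xi_i$ be formed from $\tilde K,\tilde V$ as $\xi_i$ is from $K,V$. By \eqref{tilde},
\[
\xi_i\tilde V_b^{-1}\tilde K_b=(\bar p_{bi}/p_{b+1,i})\,V_b^{-1}K_b\,\xi_i .
\]
Using this for $b=k-1,\dots,i$ gives $\xi_k\tilde\xi_i=p_{ki}\,\xi_i\tilde\xi_k$ for $i<k$. Together with $e_ke_i=-p_{ki}e_ie_k$, this says that $\partial^2=0$.

Since $\xi_1=1$, the map $\partial$ is injective on the span of the vectors $f\otimes\lambda$ with $\lambda$ free of $e_1$. Its rank in degree $k$ is thus at least $\binom{n-1}k\dim W$. As $\binom nk=\binom{n-1}k+\binom{n-1}{k-1}$, the complex is exact. Additivity of $\cT_j$, with \eqref{mult} and \eqref{com}, now yields \eqref{TQ}.\epf

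The proof of \eqref{fac} needs two preparations. The first is the well-known simplicity of the Steinberg module, with a proof valid for every $N$.

\begin{lem}\label{lSt}
The module $Z(z,\dots,z;0)$ is simple.
\end{lem}

\pf It suffices to treat $Z_0$. Let $M$ be its simple graded quotient. If a graded composition factor has highest weight $b-\rho$, then (F1) gives $\prod_i(1-\omega^{b_i}zu)=(1-zu)^n$, so $b\in N\ZZ^n$. That factor is $M$ with shifted grading. Hence $\ch Z_0=P\cdot\ch M$, where $P$ is a Laurent polynomial in the $h_i^N$.

By \eqref{chZ}, $P$ divides $\prod_{i<j}\prod_{k=1}^{N-1}(h_i-\omega^kh_j)$. If $P$ had a factor $h_i-\omega^kh_j$, its invariance under $h_j\mapsto\omega h_j$ would give it the factor $h_i-h_j$, which is impossible. So $P$ is a monomial. The top weight has multiplicity one, so $Z_0=M$.

Finally, a nonzero submodule contains a nonzero vector killed by the raising generators. The homogeneous components of this vector are killed too, so it has the top weight and generates $Z_0$.\epf

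The second is a Darboux factorization of periodic difference operators. For an $n$-periodic sequence $\tau$, let $m(\tau)$ be the operator $(m(\tau)\psi)_a=\psi_a+\tau_a\psi_{a+1}$. Its matrix is the matrix $(t_{ab}^N)$ of $W(z;\tau)$.

\begin{lem}\label{lcl}
Let $\sigma_1,\dots,\sigma_n$ be the solutions of $(-\sigma)^n=y\ne0$, in any order. There are $n$-periodic sequences $\tau^{(k)}$ of rational functions of $y_1,\dots,y_n$ with the following properties.
\begin{itemize}
\item[(i)] Each $\tau^{(k)}_a$ is regular at $(y,\dots,y)$ with value $\sigma_k$, and $\prod_{a=1}^n(-\tau^{(k)}_a)=y_k$.
\item[(ii)] The product $g=m(\tau^{(1)})\cdots m(\tau^{(n)})$ has $g_{i,i+n}=-y_i$, and $g_{j,i+n}=0$ for $1\le i<j\le n$.
\end{itemize}
\end{lem}

\pf Put $\phi^{(k)}_a=(-\sigma_k)^{-a}$. By Vandermonde's determinant, we can add a combination of the $\phi^{(l)}$ with $l>k$ to $\phi^{(k)}$ so that the sum $\psi^{(k)}$ vanishes at $a=k+1,\dots,n$. The matrix $\Psi=(\psi^{(k)}_a)_{a,k=1}^n$ is then upper triangular and invertible. Keep these values, and extend them to $a\in\ZZ$ by the rule $\psi^{(k)}_{a+n}=\psi^{(k)}_a/y_k$. For $k=n,\dots,1$ define
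\[
\varphi=m(\tau^{(k+1)})\cdots m(\tau^{(n)})\psi^{(k)},\qquad\tau^{(k)}_a=-\varphi_a/\varphi_{a+1}.
\]
Since $\varphi_{a+n}=\varphi_a/y_k$, the sequence $\tau^{(k)}$ is periodic and has the stated product. At $(y,\dots,y)$, induction gives $\varphi=\prod_{l>k}(1-\sigma_l/\sigma_k)\,\phi^{(k)}$, which vanishes nowhere. This proves (i).

By construction $g$ kills every $\psi^{(k)}$. Let $g^+=(g_{ij})$, $g^-=(g_{i,j+n})$ and $Y={\rm diag}(y_k)$, with $1\le i,j\le n$. Then $g^+\Psi+g^-\Psi Y^{-1}=0$, that is, $g^-=-g^+\Psi Y\Psi^{-1}$. Here $g^+$ is upper unitriangular, so the right side is upper triangular with diagonal $-Y$. The left side is lower triangular. This proves (ii).\epf

\begin{prop}\label{pfac}
The factorization \eqref{fac} holds.
\end{prop}

\pf Apply Lemma~\ref{lcl} with $y=-(-z)^N$ and $y_k=-(-z_k)^N$, where $(z_1,\dots,z_n)$ is close to $(z,\dots,z)$. Set
\[
\mathbf W=W(z_1;\tau^{(1)})\otimes\dots\otimes W(z_n;\tau^{(n)}),\qquad Z=Z(z_1,\dots,z_n;g).
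\]
When all $y_k=y$ we have $g=\prod_km(\sigma_k)$, whose entries $g_{ab}$ vanish for $0<b-a<n$. Simplicity is an open condition, so $Z$ is simple by Lemma~\ref{lSt}.

The $L$-operator $\mathbf W$ has width $n$, so it is a $U$-module. By (F2), $t_{ab}^N=g_{ab}$ on $\mathbf W$. By (F1), $\cD(0)^{-1}\cD(u)$ acts on it as $\prod_k(1-z_ku)$.

Let $M$ be a composition factor of $\mathbf W$. The raising generators have zero $N$th powers, by Lemma~\ref{lcl}(ii). By (F3), every sufficiently long product of them vanishes, so $M$ has a singular vector. Write its eigenvalues as $\kappa_i(1-\eta_iu)$. From $t_{ii}^N=1$ and $t_{i,i+n}^N=-y_i$ we get $\kappa_i^N=1$ and $\eta_i^N=z_i^N$. By (F1), $\omega^{n-i}\eta_i$ is one of the $z_k$. All the $z_k$ are close to $z$, so $z_k^N=z_i^N$ forces $z_k=z_i$. Hence $\eta_i=\omega^{i-n}z_i$.

Thus $M$ is a quotient of $Z\otimes\CZ_\kappa$, and since $Z$ is simple, $M\cong Z\otimes\CZ_\kappa$. It follows that $\cT_j(M)=\cT_j(Z)$ on $H_j$. There are $\dim\mathbf W/N^r$ composition factors, so \eqref{mult} gives
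\[
Q_j(z_1;\tau^{(1)})\,Q_{j+1}(z_2;\tau^{(2)})\cdots Q_{j+n-1}(z_n;\tau^{(n)})=N^{-r}\,\cT_j(Z)\quad\text{on }H_j .
\]
Both sides are rational in $z_1,\dots,z_n$, so the identity holds wherever they are regular. This includes the point $z_k=\omega^{a_k}z$, where all $y_k=y$. At that point $\tau^{(k)}_a=\sigma_k$, and $Z$ is $Z_a$ up to a factor $\CZ_\kappa$. This is \eqref{fac}.\epf

Lemmas~\ref{lcom} and~\ref{lTQ}, with Propositions~\ref{pfac} and~\ref{red}, prove Theorem~\ref{main}. We draw two consequences. The first splits an eigenvalue of $Q$ into a Bethe polynomial and a factor made of complete strings.

\begin{cor}
Let $c=0$, and let $\lambda(z,\sigma)$ be a joint eigenvalue of $Q$ on $H_0$. Then $\lambda=F(z)G(\sigma)$ for polynomials $F,G$ with $F(0)=G(0)=1$, where the zeros of $F$ contain no complete string $\{\omega^kv\}_{k\in\ZZ_N}$. The corresponding eigenvalue of $T_{\rm St}$ is $N^rF(z)^n\prod_{j=1}^nG(\zeta^j\sigma)$.
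\end{cor}

\pf We have $\lambda(0,0)=1$, and every component of $\cC$ passes through the origin. So $\lambda$ vanishes identically on no component. By \eqref{fac} with $a=\epsilon_1$ and varying orderings, $\lambda(\omega z,\sigma)/\lambda(z,\sigma)$ is the same on all sheets. It is therefore a rational function of $z$. It equals $1$ at $z=0$, and its product over $z\mapsto\omega^kz$ is $1$.

By Hilbert's Theorem 90 this ratio is $F(\omega z)/F(z)$ for a rational $F$, whose order at $0$ is divisible by $N$. Multiplying by a rational function of $z^N$, we make $F$ a polynomial without complete strings and with $F(0)=1$. Then $G=\lambda/F$ depends only on $\sigma$. It has no poles, because above each $\sigma$ there is a point with $F(z)\ne0$. The last claim is \eqref{St}.\epf

The second extends Baxter's formula \cite{B73} to $sl_n$.

\begin{cor}
Let $n$ divide $L$, and let $q$ be any nonzero complex number. On the space where each colour occurs $L/n$ times, the matrix \eqref{kernel} is a polynomial in $z=(-1)^nq^{n-1}s^n$. It satisfies \eqref{com} and \eqref{TQ} for the homogeneous model with $p_{ik}=q$ $(i\ne k)$, $\omega=q^2$ and scalar twist $x_k=q^{L/n-L}$, that is, for the periodic chain.
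\end{cor}

\pf For odd $N>L$, this space is $H_0$ with $c=0$ and $d_i=L/n$. On it the number of sites with $\alpha_l\ne\beta_l$ is divisible by $n$. The relations are identities between Laurent polynomials in $q$, and by Theorem~\ref{main} they hold for infinitely many $q$.\epf

\section{Concluding Remarks}\label{s5}

The relation \eqref{roan} is the case $n=2$ of a formula valid in every rank: the Steinberg transfer matrix is the product of one explicit $Q$-operator over the sheets of $\cC$. In sectors where the $c_i$ are not all congruent, the $n$ factors pass through a cycle of sectors, which is why the relation is stated on $H$.

The theorem also covers fused quantum spaces. Each operator in it is a trace of $\cL_1(w_1)\cdots\cL_L(w_L)$, so it preserves the kernels of the $R_{l,l+1}(w_l/w_{l+1})$. Grouping the inhomogeneities into strings $w,\omega w,\omega^2w,\dots$ therefore gives the same relations for chains of symmetric tensors. For $n=2$ these are the XXZ chains of higher spin, where the functional relations were left open in \cite{R07}.

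Some questions remain. Our operator corresponds to the last level of the nested Bethe ansatz, and we have not constructed cyclic $Q$-operators for the other levels. We have not treated twists outside the $N$th roots of unity. These include the periodic chain with $p_{ik}=q$ of even order, in sectors whose multiplicities have mixed parity. Nor have we determined which pairs $F,G$ occur in the spectrum.

\end{document}
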